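\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{cite}

\DeclareMathOperator{\tra}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\tr}[1]{\tra\left[#1\right]}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{subsection}

\title{Phase retrieval from random binary questions:\\ Uniform recovery by the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
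In one-bit phase retrieval from subspaces, a unit vector in a real or complex Hilbert space of dimension $2n$ has to be estimated, up to a unimodular factor, from the answers to $m$ questions. Each question asks which of two complementary $n$-dimensional subspaces is nearer to the vector. Domel-White and Bodmann showed that with $m \ge C\delta^{-2}n^2\log(\delta^{-1}n)$ random questions, a principal eigenvector recovers all inputs simultaneously with accuracy $\delta$. We give a short proof of their theorem, including its explicit constants. The triangle inequality eliminates the binary answers at the outset, and it only remains to show that one Lipschitz function is positive. This takes a second moment, Hoeffding's inequality and a net. With a sharper scalar tail bound, the same proof replaces $n^2$ by $n$.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Phase retrieval asks for a vector, modulo a unimodular factor, when only magnitudes of linear measurements are available. In its one-bit version, even the magnitudes are withheld and one learns only the outcomes of comparisons \cite{MR,CY}. Domel-White and Bodmann \cite{DB} studied a geometric instance, in which each bit tells whether the input is nearer to a random half-dimensional subspace or to its orthogonal complement. They average the projections onto the nearer subspaces and take a principal eigenvector. Their central result is that a single random draw of the subspaces works for all inputs.

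The obstacle to such a uniform statement is that the answers are discontinuous in the input, so an estimate on a net does not extend by continuity. The proof in \cite{DB} first obtains concentration in operator norm at the points of a net from the matrix Bernstein inequality. It then bounds the number of answers that change between nearby inputs, using the soft Hamming distance of Plan and Vershynin \cite{PV} and the joint eigenvalue density of a corner of a random projection. An eigenvector perturbation bound finishes the argument. For other measurement models, the changing answers have been controlled by embedding theorems or by counting the measurements that fall near a threshold \cite{DM,GS,ABC}.

Our purpose is to show that none of these three steps is needed. We associate with the subspaces a seminorm $F$ of $\ell_1$ type. If $X$ and $\hat X$ are the rank-one projections belonging to the input and to its estimate, then the triangle inequality gives
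\[
    10\,F(X) \le F(9X+\hat X).
\]
No binary answers appear here, and both sides are Lipschitz functions of $X$ and $\hat X$. On the other hand, a mixture of two rank-one projections at distance $\rho$ has a smaller expected seminorm than either of them, by an amount proportional to $\rho^2$, while the fluctuations of the difference are proportional to $\rho/\sqrt m$. Hence $\hat X$ cannot be far from $X$.

The closest precedent for this strategy is the work of Foucart \cite{F} and of Foucart and Lynch \cite{FL}. They use the identity $\langle \sign(Ax),Ax\rangle=\norm{Ax}_1$ to deduce one-bit recovery from an $\ell_1$ restricted isometry property, and the idea of evaluating the $\ell_1$ norm between the signal and its estimate also comes from there. That route leads to $m$ of order $\delta^{-4}$, see also \cite{DJR}. We retain the order $\delta^{-2}$ by applying concentration to the difference of the two sides above, in the manner of localization in empirical risk minimization. No isometry property is required.

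We obtain two bounds, both valid with high probability for all inputs at once.

\emph{Uniform Bound.} The estimate satisfies $\|\hat X-X\|<\delta$ if
\[
    m\ge C\delta^{-2}n^2\log(2n/\delta).
\]
Theorem~\ref{thm:Uniform} gives the constants, and Corollary~\ref{cor:DB} deduces the exact statement of \cite[Theorem 3.3.1]{DB}.

\emph{Improved Bound.} After a change in one line of the proof, it suffices that
\[
    m\ge C\delta^{-2}n\log(2n/\delta),
\]
see Corollary~\ref{cor:Linear}. For thresholded Gaussian magnitudes, uniform guarantees with nearly linear dependence on the dimension are due to Chen and Yuan \cite{CY}.

The remainder of this section fixes the model and the recovery program. Section~\ref{sec:Uniform} contains the proof. Section~\ref{sec:Complements} treats the space $\R^2$, where the formula in \cite{DB} degenerates, and for completeness derives the pointwise bound of \cite{DB} by its original method. We do not revisit the corollaries on faulty answers.

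\textbf{Notation:} As in \cite{DB}, we put $\beta=\frac12$ for $\F=\R$ and $\beta=1$ for $\F=\C$. We abbreviate $d=2n$ and $k=\beta n$. The letters $x,y$ denote unit vectors in $\F^d$, with projections $X=xx^*$ and $Y=yy^*$. Vectors carry the Euclidean norm and matrices the operator norm. The matrix $X-Y$ has trace zero and rank at most two, and its square has trace $2(1-\abs{\langle x,y\rangle}^2)$. Therefore
\begin{equation}\label{eq:Difference}
    X-Y=\rho\,(U-V),\qquad \rho:=\norm{X-Y}=\sqrt{1-\abs{\langle x,y\rangle}^2}\le\norm{x-y},
\end{equation}
with mutually orthogonal rank-one projections $U$ and $V$.

\subsection{Measurement by Random Reflections}

Throughout, $P_1,\dots,P_m$ are independent, uniformly distributed orthogonal projections of rank $n$ on $\F^d$. We work with the reflections $R_j=2P_j-I$, and write $R$ for any one of them. Each has trace zero and norm one, so \eqref{eq:Difference} gives
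\begin{equation}\label{eq:Lipschitz}
    \abs{\tr{R(X-Y)}}\le 2\norm{X-Y}\le 2\norm{x-y}.
\end{equation}
The answer to the $j$th question is the sign $s_j(X)\in\{-1,1\}$ of $\tr{R_jX}$. Ties may be resolved arbitrarily. The projection onto the nearer subspace is $\hat P_j(X)=\frac12(I+s_j(X)R_j)$.

\subsection{Recovery by the Principal Eigenspace Program}

Let $\hat Q(X)=\frac1m\sum_{j=1}^m\hat P_j(X)$. The estimate $\hat X$ is a solution of
\begin{equation}\tag{PEP}
    \text{maximize }\ \tra[\hat Q(X)Z]\quad\text{subject to }\ Z\succeq0,\ \tr{Z}\le1 .
\end{equation}
The solutions are the convex combinations of the projections $Y$ onto principal eigenvectors of $\hat Q(X)$. For $\delta\le1$, it suffices to prove $\norm{Y-X}<\delta$ for each such $Y$. Indeed, no principal eigenvector is then orthogonal to $x$, so the principal eigenspace is a line and $\hat X=Y$. For $\delta>1$ there is nothing to prove, since $\|\hat X-X\|\le1$ always holds.

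The bounds of \cite{DB} are expressed through the numbers
\[
    \mu_1=\frac12+\frac{\mu}{2},\qquad \mu_2=\frac12-\frac{\mu}{2(d-1)},\qquad\text{where }\ \mu=\frac{2}{k\,4^kB(k,k)}
\]
and $B$ is the Beta function. These are the eigenvalues of $\E\,\hat Q(X)$ \cite[Proposition 2.1.2]{DB}, although Section~\ref{sec:Uniform} does not use this fact. We write\footnote{The expression for $\mu_1-\mu_2$ in the proof of \cite[Lemma 2.3.2]{DB} has $2(n-1)$ in place of $2n$. Using that smaller value would only make the hypotheses on $m$ more restrictive.}
\begin{equation}\label{eq:Gap}
    \gamma:=\mu_1-\mu_2=\frac\mu2\Bigl(1+\frac1{d-1}\Bigr).
\end{equation}

\section{Uniformly accurate recovery}\label{sec:Uniform}

For a self-adjoint matrix $A$ and unit vectors $x,y$, define
\[
    F(A):=\frac1m\sum_{j=1}^m\abs{\tr{R_jA}},\qquad G(x,y):=10\,F(X)-F(9X+Y).
\]
The midpoint of $X$ and $Y$ would serve equally well up to constants. The weights $9$ and $1$ keep our constants below those of \cite{DB}. The proof has three steps:
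\begin{enumerate}
    \item[(1)] If $y$ is a principal eigenvector of $\hat Q(X)$, then $G(x,y)\le0$.
    \item[(2)] For fixed $x$ and $y$, the expectation of $G(x,y)$ is at least $0.4\,\gamma\norm{X-Y}^2$.
    \item[(3)] With high probability, $G(x,y)>0$ for all pairs with $\norm{X-Y}\ge\delta$.
\end{enumerate}

\subsection{Elimination of the binary answers}

The first step is deterministic. It is the only place in this section where the answers occur.

\begin{lem}\label{lem:Triangle}
    If $y$ is a principal eigenvector of $\hat Q(X)$, then $G(x,y)\le0$.
\end{lem}
\begin{proof}
    Consider the linear functional
    \[
        L(A):=\frac1m\sum_{j=1}^m s_j(X)\tr{R_jA}=2\tra[\hat Q(X)A]-\tr{A}.
    \]
    We have $L\le F$ by the triangle inequality, $L(X)=F(X)$ by the choice of the signs, and $L(Y)\ge L(X)$ by the choice of $y$. Hence $F(9X+Y)\ge 9L(X)+L(Y)\ge10\,F(X)$.
\end{proof}

\subsection{Expectation of $G$}

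We need the first two moments of a single measurement. Its distribution is classical, see also \cite[Lemma 2.1.1]{DB}.

\begin{lem}\label{lem:Moments}
    Fix $X$, and let $a=\tr{RX}$ and $N=2k+1$. Then $a$ is distributed like a coordinate of a uniformly random unit vector in $\R^N$, and
    \[
        \E\abs{a}=\mu,\qquad \E\,a^2=\frac1N\le\frac\pi2\,\mu^2 .
    \]
    In particular, $(2\pi N)^{-1/2}\le\gamma\le1$.
\end{lem}
\begin{proof}
    By rotational invariance, $\tr{P_1X}$ is distributed like the squared norm of the first $n$ coordinates of a normalized Gaussian vector in $\F^{2n}$. This is a ratio $T/(T+T')$ with independent $T,T'\sim\chi^2(2k)$, so its law is $\mathrm{Beta}(k,k)$. Thus $a$ has the density $k\mu(1-t^2)^{k-1}$ on $(-1,1)$. Integration gives $\E\abs{a}=\mu$. The density is also that of a coordinate on the unit sphere of $\R^N$, whence $\E\,a^2=1/N$.

    If $g$ is a standard Gaussian vector in $\R^N$ independent of $a$, then $\norm{g}a$ is standard normal. Therefore $\sqrt{2/\pi}=\mu\,\E\norm{g}\le\mu\sqrt N$. The last claim follows from $\mu/2\le\gamma\le\mu\le1$.
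\end{proof}

The seminorm $f(A):=\E\,F(A)=\E\abs{\tr{RA}}$ thus equals $\mu$ on all rank-one projections. We show next that mixing two of them lowers its value.

\begin{prop}\label{prop:Mean}
    For fixed $x$ and $y$ with $\rho=\norm{X-Y}$, we have $\E\,G(x,y)\ge0.4\,\gamma\rho^2$.
\end{prop}
\begin{proof}
    The matrix $9X+Y$ is positive semidefinite, with trace $10$ and rank at most two. So there are $q\in[0,5]$ and rank-one projections $U_1,\dots,U_d$ onto the vectors of an orthonormal basis such that
    \[
        9X+Y=(10-q)U_1+qU_2=(10-2q)U_1+q(U_1+U_2).
    \]
    Taking the trace of the square gives $q(10-q)=9\rho^2$, so $q\ge0.9\rho^2$. By the triangle inequality,
    \begin{equation}\label{eq:Mixing}
        \E\,G(x,y)=10\mu-f(9X+Y)\ge q\,\bigl(2\mu-f(U_1+U_2)\bigr).
    \end{equation}

    The variables $a_i=\tr{RU_i}$ are exchangeable and sum to $\tr{R}=0$, so $\E\,a_1a_2=-\E\,a_1^2/(d-1)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:Moments} yield
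    \[
        f(U_1+U_2)\le\sqrt{\E(a_1+a_2)^2}=\sqrt{\frac2N\Bigl(1-\frac1{d-1}\Bigr)}\le\sqrt\pi\,\mu\Bigl(1-\frac1{2(d-1)}\Bigr).
    \]
    Since $\sqrt\pi/2\ge2-\sqrt\pi$, it follows from \eqref{eq:Gap} that
    \[
        2\mu-f(U_1+U_2)\ge(2-\sqrt\pi)\,\mu\Bigl(1+\frac1{d-1}\Bigr)=2(2-\sqrt\pi)\,\gamma\ge0.45\,\gamma .
    \]
    Inserting this and $q\ge0.9\rho^2$ in \eqref{eq:Mixing} proves the claim.
\end{proof}

\subsection{Positivity of $G$ (Uniform Result)}

We use two textbook facts. By Hoeffding's inequality \cite{H}, an average of $m$ independent variables with values in $[-b,b]$ falls at least $t$ below its mean with probability at most $\exp(-mt^2/(2b^2))$. By comparison of volumes, any subset of the unit ball of an $r$-dimensional real normed space contains an $\eta$-net of itself with at most $(1+2/\eta)^r$ points.

\begin{thm}\label{thm:Uniform}
    Let $0<\delta\le1$, $D>0$ and
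    \begin{equation}\label{eq:mUniform}
        m\ge64\,\gamma^{-2}\delta^{-2}\Bigl(8\beta n\log\bigl(1+2000\,\gamma^{-1}\delta^{-2}\bigr)+D\Bigr).
    \end{equation}
    Then with probability at least $1-e^{-D}$, for every rank-one projection $X$ the solution of (PEP) is unique and satisfies $\|\hat X-X\|<\delta$.
\end{thm}
\begin{proof}
    Let $\mathcal B$ be the set of pairs of unit vectors $(x,y)$ with $\norm{X-Y}\ge\delta$. By Lemma~\ref{lem:Triangle}, it suffices to show that $G>0$ on $\mathcal B$ with the stated probability.

    Fix $(x,y)\in\mathcal B$ and let $\rho=\norm{X-Y}$. Then $G(x,y)$ is the average of $m$ independent copies of
    \[
        \xi=\abs{\tr{R\cdot10X}}-\abs{\tr{R(9X+Y)}},\qquad\text{where }\ \abs{\xi}\le\abs{\tr{R(X-Y)}}\le2\rho .
    \]
    Proposition~\ref{prop:Mean} and Hoeffding's inequality with $t=0.36\,\gamma\rho^2$ give
    \begin{equation}\label{eq:Tail}
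        \Prob{G(x,y)\le0.04\,\gamma\delta^2}\le\exp\Bigl(-\frac{mt^2}{8\rho^2}\Bigr)\le\exp\Bigl(-\frac{m\gamma^2\delta^2}{64}\Bigr).
    \end{equation}

    Equip $\F^d\times\F^d\cong\R^{8\beta n}$ with the norm $\max\{\norm{x},\norm{y}\}$. Let $\eta=\gamma\delta^2/1000$, and choose an $\eta$-net $\mathcal N\subset\mathcal B$ of $\mathcal B$ with at most $(1+2/\eta)^{8\beta n}$ points. By \eqref{eq:mUniform}, \eqref{eq:Tail} and a union bound, with probability at least $1-e^{-D}$ we have $G>0.04\,\gamma\delta^2=40\eta$ on $\mathcal N$.

    Finally, if $(x,y)$ and $(x',y')$ are within distance $\eta$, then \eqref{eq:Lipschitz} shows that
    \[
        \abs{G(x,y)-G(x',y')}\le19\,F(X-X')+F(Y-Y')\le40\eta .
    \]
    Hence $G>0$ on all of $\mathcal B$.
\end{proof}

The theorem of Domel-White and Bodmann follows by comparing constants.

\begin{cor}[{\cite[Theorem 3.3.1]{DB}}]\label{cor:DB}
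    Let $\delta,D>0$ and $\epsilon=(\mu_1-\mu_2)\delta/8$. If
    \begin{equation}\label{eq:mDB}
        m\ge2\epsilon^{-2}\Bigl(8\beta n\log\Bigl(1+128\frac{\sqrt{2\beta n-1}}{2\sqrt{2\pi}}\,\epsilon^{-1}\Bigr)+2\log2+D\Bigr),
    \end{equation}
    then with probability at least $1-e^{-D}$ we have $\|\hat X-X\|<\delta$ for all rank-one projections $X$.
\end{cor}
\begin{proof}
    We may assume $\delta\le1$. Note that $2\epsilon^{-2}=128\,\gamma^{-2}\delta^{-2}$. If $\beta n\ge1$, then the first logarithm in \eqref{eq:mDB} is at least $\log(1+200\,\gamma^{-1}\delta^{-1})$. Since $\gamma\le1$,
    \[
        2\log\bigl(1+200\,\gamma^{-1}\delta^{-1}\bigr)\ge\log\bigl(1+2000\,\gamma^{-1}\delta^{-2}\bigr),
    \]
    so \eqref{eq:mDB} implies \eqref{eq:mUniform}. The only other case is $\F^d=\R^2$. There $\gamma=2/\pi$, the first logarithm vanishes, and \eqref{eq:mDB} reads $m\ge32\pi^2\delta^{-2}(2\log2+D)$. This case is covered by Lemma~\ref{lem:Plane} below.
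\end{proof}

Hoeffding's inequality ignores that $\xi$ is typically of size $\rho/\sqrt n$. Taking this into account saves a factor of order $n$.

\begin{cor}\label{cor:Linear}
    Theorem~\ref{thm:Uniform} remains true if the factor $64\,\gamma^{-2}$ in \eqref{eq:mUniform} is replaced by $512\pi$. In particular, there is an absolute constant $C$ such that $m\ge C\delta^{-2}n\log(2n/\delta)$ questions give uniform accuracy $\delta\le1$ with probability at least $1-e^{-n}$.
\end{cor}
\begin{proof}
    In the proof of Lemma~\ref{lem:Moments}, $\norm{g}a$ is standard normal, and $\E\norm{g}^{2r}\ge N^r$ for all integers $r\ge1$. Comparing even moments gives $\E\cosh(\lambda a)\le e^{\lambda^2/(2N)}$. By \eqref{eq:Difference}, $\abs{\xi}\le\rho\abs{a'-a''}$, where $a'$ and $a''$ are each distributed like $a$. Let $\xi'$ be an independent copy of $\xi$. Jensen's inequality, the symmetry of $\xi'-\xi$ and the convexity of $\cosh$ give
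    \[
        \E\,e^{\lambda(\E\xi-\xi)}\le\E\cosh\bigl(\lambda(\xi'-\xi)\bigr)\le\E\cosh(2\lambda\xi)\le\E\cosh(4\lambda\rho a)\le e^{8\lambda^2\rho^2/N}.
    \]
    By Chernoff's bound, the probability in \eqref{eq:Tail} is therefore at most
    \[
        \exp\Bigl(-\frac{mNt^2}{32\rho^2}\Bigr)\le\exp\Bigl(-\frac{mN\gamma^2\delta^2}{256}\Bigr)\le\exp\Bigl(-\frac{m\delta^2}{512\pi}\Bigr).
    \]
    The net argument is unchanged. For the last claim, take $D=n$ and use $\gamma^{-1}\le\sqrt{2\pi N}$.
\end{proof}

\section{The real plane and fixed input signals}\label{sec:Complements}

\subsection{Uniform recovery in $\R^2$}

Theorem~\ref{thm:Uniform} holds in $\R^2$ as well, but in this one space \eqref{eq:mDB} has no logarithm in $\delta$. We remove it with the Dvoretzky--Kiefer--Wolfowitz inequality in Massart's form \cite{M}: the empirical distribution function of $m$ independent samples differs from the true one by more than $t$ in supremum norm with probability at most $2e^{-2mt^2}$.

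\begin{lem}\label{lem:Plane}
    Let $\F^d=\R^2$, $0<\delta\le1$ and $m\ge50\,\delta^{-2}(\log2+D)$. Then with probability at least $1-e^{-D}$ we have $\|\hat X-X\|<\delta$ for all rank-one projections $X$.
\end{lem}
\begin{proof}
    Let $X_\phi$ be the projection onto the line at angle $\phi/2$. Then $\tr{R_jX_\phi}=\cos(\psi_j-\phi)$ with independent uniform angles $\psi_j$. Apply the inequality above, with $t=\delta/10$, to the $\psi_j$ modulo $\pi$. With probability at least $1-e^{-D}$, every arc of $\R/\pi\mathbb Z$ then contains a fraction of these points that is within $\delta/5$ of its normalized length.

    Assume this event, and let $X=X_\phi$ be arbitrary. Choose $\omega_j\in[-\frac\pi2,\frac\pi2]$ with $e^{i\omega_j}=s_j(X)e^{i(\psi_j-\phi)}$, and let $z=\frac1m\sum_je^{i\omega_j}$. Since $\omega_j\equiv\psi_j-\phi$ modulo $\pi$, the empirical distribution function of the $\omega_j$ is within $\delta/5$ of the uniform one on $[-\frac\pi2,\frac\pi2]$. Integration by parts gives
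    \[
        \abs{z-2/\pi}\le\pi\delta/5<(2/\pi)\,\delta .
    \]
    Hence $\operatorname{Re}z>0$, and $\alpha=\arg z$ satisfies $\abs{\sin\alpha}<\delta$. The functional $L$ from Lemma~\ref{lem:Triangle} has $L(X_{\phi+\theta})=\operatorname{Re}(ze^{-i\theta})$, which is largest at $\theta=\alpha$. Thus $\|\hat X-X\|=\abs{\sin(\alpha/2)}\le\abs{\sin\alpha}<\delta$.
\end{proof}

\subsection{Recovery of a fixed input}

The pointwise theorem of \cite{DB} has a short proof already, and nothing above depends on it. We record the argument of \cite{DB} in our notation. It uses the matrix Bernstein inequality \cite[Theorem 1.6.2]{T}: if $S_1,\dots,S_m$ are independent centered self-adjoint $d\times d$ matrices with $\norm{S_j}\le1$ and $\|\E S_j^2\|\le v$, then their average has norm at least $t$ with probability at most $2d\exp(-mt^2/(2v+2t/3))$.

\begin{prop}[{\cite[Theorem 2.3.3]{DB}}]
    Fix $X$ and $\delta,D>0$. If $m\ge\frac{14}3\gamma^{-2}\delta^{-2}(\log(4n)+D)$, then $\|\hat X-X\|<\delta$ with probability at least $1-e^{-D}$.
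\end{prop}
\begin{proof}
    We may assume $\delta\le1$. The matrix $Q=\E\,\hat P_1(X)$ commutes with every unitary that commutes with $X$. Also $\tr{QX}=(1+\mu)/2$ and $\tr{Q}=n$, so $Q=\mu_1X+\mu_2(I-X)$. For a principal eigenvector $y$ of $\hat Q(X)$, equation \eqref{eq:Difference} gives
    \[
        0\le\tra[\hat Q(X)(Y-X)]\le-\gamma\rho^2+2\rho\,\|\hat Q(X)-Q\| .
    \]
    So $\rho<\delta$ whenever $\|\hat Q(X)-Q\|<t:=\gamma\delta/2$. The matrices $S_j=\hat P_j(X)-Q$ satisfy $\norm{S_j}\le1$ and $\|\E S_j^2\|=\norm{Q-Q^2}\le\frac14$. Since $t\le1$, the failure probability is at most $4n\exp(-6mt^2/7)\le e^{-D}$.
\end{proof}

\end{document}
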